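\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\torus}{\mathbb{T}_{r,d}}
\newcommand{\sZ}{{\scriptscriptstyle\mathbb{Z}}}
\newcommand{\sT}{{\scriptscriptstyle\mathbb{T}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Cmax}{\mathcal{C}_{\max}}
\newcommand{\conn}{\leftrightarrow}
\newcommand{\eps}{\varepsilon}

\title{A short proof of random graph asymptotics\\ on high-dimensional tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the largest percolation cluster on a high-dimensional torus of volume $V$, at the critical point of $\Zd$, has size of order $V^{2/3}$. The result is due to Heydenreich and van der Hofstad, who first obtained it up to a logarithmic factor. Our proof covers the same nearest-neighbor and spread-out models, loses no logarithm, and bounds the lower tail by a stretched exponential.

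Its only model-specific input is the 1990 theorem of Hara and Slade on $\Zd$, together with the classical consequences of the triangle condition. It needs no lace expansion or triangle condition on the torus, no theory of the scaling window, and no pointwise estimate on the two-point function.
\end{abstract}

\section{Introduction}

\subsection{The model}

Write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the supremum norm. The bonds of $\Zd$ are the pairs $\{x,y\}$ with $|x-y|=1$ in the \emph{nearest-neighbor model}, and those with $0<\|x-y\|\le L$ in the \emph{spread-out model}. In the first case we set $L=1$.

For $r\ge 2L+1$, let $\torus=\Zd/r\Zd$ be the torus of volume $V=r^d$, and let $\bar x$ be the image of $x\in\Zd$ in $\torus$. The bonds of the torus are the images of the bonds of $\Zd$. The map $y\mapsto\bar y$ is then a bijection from the neighbors of $x$ to the neighbors of $\bar x$.

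On either graph, bonds are independently occupied with probability $p$ and vacant otherwise. The two laws are $\Prob_{\sZ,p}$ and $\Prob_{\sT,p}$. The clusters of the origin are $\Cl_\sZ$ and $\Cl_\sT$, and their expected sizes are $\chi_\sZ(p)$ and $\chi_\sT(p)$. We write $x\conn y$ if an occupied path joins $x$ to $y$, and set
\[
\tau_p(x)=\Prob_{\sZ,p}(0\conn x),\qquad
\hat\tau_p(k)=\sum_{x\in\Zd}\tau_p(x)e^{ik\cdot x}.
\]
The $j$-fold convolution of $\tau_p$ is $\tau_p^{*j}$. The symbol $p_c$ always denotes the critical point of $\Zd$, and all constants depend only on $d$ and $L$. The value of $C$ may change between occurrences.

Our subject is the size $|\Cmax|$ of the largest cluster on $\torus$ at $p=p_c$. Aizenman \cite{Aiz97} conjectured that for $d>6$ it is of order $V^{2/3}$, as for the critical random graph on $V$ vertices.

\subsection{Results}

\begin{theorem}\label{thm:main}
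Consider the nearest-neighbor model with $d$ sufficiently large, or the spread-out model with $d>6$ and $L$ sufficiently large. There are constants $C_1,c_1,\omega_0>0$ such that, for all $r>4L$,
\begin{align}
\Prob_{\sT,p_c}\big(|\Cmax|\ge\omega V^{2/3}\big)&\le C_1\,\omega^{-3/2}
&&\text{for }\omega>0,\label{e:upper}\\
\Prob_{\sT,p_c}\big(|\Cmax|<\omega^{-1}V^{2/3}\big)&\le\exp\big(-c_1\omega^{3/2}\big)
&&\text{for }\omega\ge\omega_0.\label{e:lower}
\end{align}
\end{theorem}

The main theorem of Heydenreich and van der Hofstad \cite[Theorem 1.1]{HH07} is an immediate consequence.

\begin{cor}\label{cor:HH}
Under the conditions of Theorem \ref{thm:main}, let $b_1=288\cdot120^3$. There are $b_2,C>0$ such that, for all $r>4L$, $\omega_1\ge C$ and $\omega_2\ge1$,
\[
\Prob_{\sT,p_c}\Big(\omega_1^{-1}V^{2/3}(\log V)^{-4/3}\le|\Cmax|\le\omega_2V^{2/3}\Big)
\ge1-\frac{b_1}{\omega_1^{3/2}(\log V)^2}-\frac{b_2}{\omega_2}.
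\]
\end{cor}

Any other positive value of $b_1$ would do as well. In \cite{HH07}, the number $b_2$ is an unspecified constant inherited from \cite{BCHSS1}; here it is $C_1$. Theorem \ref{thm:main} also gives the logarithm-free bound $\Prob_{\sT,p_c}(\omega^{-1}V^{2/3}\le|\Cmax|\le\omega V^{2/3})\ge1-b/\omega$ for some constant $b$. This bound is conditional in \cite[Theorem 1.2]{HH07} and was proved in \cite{HH11}.

The proof of \eqref{e:lower} has three steps. An exploration embeds $\Cl_\sT$ in $\Cl_\sZ$ and bounds the expected loss by a single diagram. Next, a long occupied path can be cut in many places, so this diagram is controlled by high convolution powers of the two-point function, to which the infrared bound applies. Finally, an inequality valid on every finite graph turns the resulting lower bound on $\chi_\sT$ into a lower bound on $|\Cmax|$.

\subsection{Related results}

The proofs in \cite{HH07,HH11} show that $p_c$ lies near, or inside, a scaling window defined intrinsically on the torus. The size of $\Cmax$ is then read off from the work of Borgs, Chayes, van der Hofstad, Slade and Spencer. That work consists of an analysis of finite graphs under a triangle condition \cite{BCHSS1} and a lace expansion on the torus which verifies the condition \cite{BCHSS2}. To locate $p_c$, both \cite{HH07} and \cite{HH11} use the Hara--Slade theorem \cite{HS90} and three further lace expansion papers: one on the correlation length \cite{Hara90}, and two on the pointwise estimate $\tau_{p_c}(x)\asymp|x|^{2-d}$ \cite{Hara08,HHS03}.

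Hutchcroft, Michta and Slade \cite{HMS23} removed the need for \cite{BCHSS2}. They derive the torus triangle condition from a near-critical pointwise bound on $\tau_p$, whose proof builds on the one-arm and half-space exponents \cite{KN11,CH20}. On this route the bounds on $|\Cmax|$ still come from \cite{BCHSS1}. Blanc-Renaudie and Nachmias \cite{BN25} have since identified the scaling limit of the largest clusters, again using \cite{BCHSS1}. Of all the papers named so far in this subsection, only \cite{HS90} is needed below.

Several of our ideas have precedents. The closest work is \cite{HH07,HH11}, from which we take the plan of comparing $\chi_\sT$ with $\chi_\sZ$ at distance of order $V^{-1/3}$ below $p_c$. Proposition \ref{prop:coupling} is a streamlined form of the coupling and susceptibility bound of \cite{HH07}; see also \cite[Proposition 2.1]{HSa14}. Its domination statement goes back to Benjamini and Schramm \cite{BS96}. The two steps of Section \ref{sec:upper} both appear in the updated arXiv version of \cite{HH11}, and that paper also uses the second moment bound \eqref{e:nu}.

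The thinning in Lemma \ref{lem:paths} is Sapozhnikov's device \cite{Sap10}. That long occupied paths end at nearly uniform points is a theme of van der Hofstad and Nachmias \cite{HN17}. Van der Hofstad and Sapozhnikov \cite{HSa14} estimate connections of restricted length around the torus, starting from the pointwise estimate. The proof of Lemma \ref{lem:janson} adapts Janson's Laplace transform argument \cite{Jan90}. The simplification offered here comes from Proposition \ref{prop:chi}, which dispenses with pointwise estimates, and from the direct passage to $|\Cmax|$ in Section \ref{sec:final}, which dispenses with \cite{BCHSS1,BCHSS2}.

\subsection{Organization}

Section \ref{sec:coupling} contains the coupling, and Section \ref{sec:previous} lists what we quote about $\Zd$. The bounds \eqref{e:upper} and \eqref{e:lower} are proved in Sections \ref{sec:upper} and \ref{sec:lower}. Section \ref{sec:dim} comments on where the dimension enters.

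\section{A coupling of the torus and lattice clusters}\label{sec:coupling}

We use two general facts. The BK inequality \cite{BK85} says that the probability that several connections occur along bond-disjoint paths, an event written with the symbol $\circ$, is at most the product of their probabilities. It implies the tree-graph inequality \cite{AN84}
\begin{equation}\label{e:tree}
\Prob_{\sZ,p}(u,v\in\Cl_\sZ)\le\sum_{w\in\Zd}\tau_p(w)\,\tau_p(u-w)\,\tau_p(v-w).
\end{equation}
Summing over $u$ and $v$ gives $\E_{\sZ,p}|\Cl_\sZ|^2\le\chi_\sZ(p)^3$.

The difference between the two clusters will be measured by
\[
W_p=\sum_{x\in\Gamma}\tau_p^{*2}(x),\qquad\text{where}\quad
\Gamma=\big\{e+rz\colon e\text{ is a neighbor of }0,\ z\in\Zd\setminus\{0\}\big\}.
\]

\begin{prop}[Coupling]\label{prop:coupling}
Let $r\ge2L+1$. For every $p$, the size $|\Cl_\sT|$ is stochastically dominated by $|\Cl_\sZ|$. For $p<p_c$,
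\begin{equation}\label{e:compare}
\chi_\sT(p)\ge\chi_\sZ(p)\big(1-\chi_\sZ(p)\,W_p\big).
\end{equation}
\end{prop}

\begin{proof}
Sample percolation on $\Zd$ and fix an order of the bonds. We grow a set $A\subseteq\Cl_\sZ$, with image $\bar A$ in the torus, starting from $A=\{0\}$. Call a bond $\{a,b\}$ \emph{eligible} if it has not been tested, $a\in A$ and $\bar b\notin\bar A$. As long as there is an eligible bond, test the first one, and add $b$ to $A$ if it is occupied. The map $a\mapsto\bar a$ remains injective on $A$.

No two tested bonds have the same image. Indeed, suppose that $\{a,b\}$ has been tested, with $a\in A$, and that a bond $\{a',b'\}$ with the same image is eligible later. Since $\bar a\in\bar A$ and $\bar b'\notin\bar A$, we must have $\bar a'=\bar a$. Hence $a'=a$ and then $b'=b$, a contradiction. In particular the process stops, and from now on $A$ is the final set.

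Give the image of each tested bond the state of that bond, and sample the remaining torus bonds independently. Each test assigns a fresh Bernoulli variable to a new torus bond, so the result has law $\Prob_{\sT,p}$. In this configuration $\bar A$ is connected. A torus bond leaving $\bar A$ is the image of some $\{a,b\}$ with $a\in A$ and $\bar b\notin\bar A$. As the process has stopped, this bond was tested, and it was vacant because $b\notin A$. Thus $\bar A=\Cl_\sT$, and $|\Cl_\sT|=|A|\le|\Cl_\sZ|$.

To prove \eqref{e:compare}, let $B$ be the set of pairs of neighbors $(a,b)$ with $a\in A$, $b\notin A$ and $\bar b\in\bar A$. Given $x\in\Cl_\sZ\setminus A$, take an occupied path from $0$ to $x$, and let $(a,b)$ be the step at which it leaves $A$ for the last time. This bond is occupied and $b\notin A$, so it was not tested. It is not eligible either, so $(a,b)\in B$. The rest of the path joins $b$ to $x$ outside $A$, where no bond has been tested. Conditioning on the exploration therefore gives
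\begin{equation}\label{e:loss}
\chi_\sZ(p)-\chi_\sT(p)=\E|\Cl_\sZ\setminus A|\le\chi_\sZ(p)\,\E|B|.
\end{equation}
For $(a,b)\in B$, let $a'$ be the point of $A$ with $\bar a'=\bar b$. Then $a'\ne b$, so $a'-a\in\Gamma$. The pair $(a,a')$ determines $b$. By \eqref{e:tree} and the symmetry of $\tau_p$,
\[
\E|B|\le\sum_{x\in\Gamma}\sum_{a\in\Zd}\Prob_{\sZ,p}(a,\,a+x\in\Cl_\sZ)\le\chi_\sZ(p)\,W_p.
\]
Substitute this in \eqref{e:loss}.
\end{proof}

\section{Previous results}\label{sec:previous}

The following theorem, which concerns $\Zd$ only, is all that we quote about high dimensions.

\begin{theorem}[Mean-field behavior on $\Zd$ \cite{AN84,BA91,HS90}]\label{thm:HS}
For the models in Theorem \ref{thm:main}, there are positive constants such that, for all $p\in[0,p_c)$,
\begin{align}
\frac{c_\chi}{p_c-p}\le\chi_\sZ(p)&\le\frac{C_\chi}{p_c-p},\label{e:gamma}\\
0\le\hat\tau_p(k)&\le\frac{C}{|k|^2}\qquad\text{for }k\in[-\pi,\pi]^d\setminus\{0\},\label{e:IR}\\
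\sum_{x\in\Zd}|x|^2\tau_p(x)&\le\frac{C}{(p_c-p)^2},\label{e:nu}
\end{align}
and, for all real $t>0$,
\begin{equation}\label{e:delta}
\Prob_{\sZ,p_c}(|\Cl_\sZ|\ge t)\le C_\delta\,t^{-1/2}.
\end{equation}
\end{theorem}

Hara and Slade \cite{HS90} prove the infrared bound \eqref{e:IR}, the triangle condition, and the exponent $\nu_2=1/2$. Given the triangle condition, \eqref{e:gamma} is due to Aizenman and Newman \cite{AN84}. Together with $\nu_2=1/2$ it gives \eqref{e:nu}. These two bounds are usually stated as $p\uparrow p_c$, and extend to $[0,p_c)$ by monotonicity. Barsky and Aizenman \cite{BA91} deduce from the triangle condition that $1-\E_{\sZ,p_c}e^{-h|\Cl_\sZ|}\le C\sqrt h$, and $h=1/t$ yields \eqref{e:delta}.

\section{The upper bound on the largest cluster}\label{sec:upper}

\begin{proof}[Proof of \eqref{e:upper}]
Let $n=\omega V^{2/3}$. If $|\Cmax|\ge n$, then at least $n$ vertices lie in clusters of size at least $n$. By Markov's inequality, Proposition \ref{prop:coupling} and \eqref{e:delta},
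\[
\Prob_{\sT,p_c}(|\Cmax|\ge n)\le\frac Vn\,\Prob_{\sT,p_c}(|\Cl_\sT|\ge n)\le C_\delta Vn^{-3/2}=C_\delta\,\omega^{-3/2}.\qedhere
\]
\end{proof}

\section{The lower bound on the largest cluster}\label{sec:lower}

Throughout this section the conditions of Theorem \ref{thm:main} hold and $r>4L$. Every $x\in\Gamma$ then satisfies $\|x\|\ge r-L\ge r/2$.

\subsection{A lower bound on $\chi_\sT(p)$}

In view of \eqref{e:compare}, we need an upper bound on $W_p$. The first lemma bounds connections of a given length by convolution powers, and the second sums such a power over $\Gamma$. Let $\ell(x)$ be the number of bonds in a shortest occupied path from $0$ to $x$ in $\Zd$, with $\ell(x)=\infty$ if there is none.

\begin{lemma}\label{lem:paths}
Let $m\ge2$ be an integer and $q=(1-1/m)p$. For all $x\in\Zd$,
\[
\Prob_{\sZ,p}\big(\ell(x)<2m\big)\le16\,\tau_q(x),\qquad
\Prob_{\sZ,p}\big(m\le\ell(x)<2m\big)\le C\,m^{1-d}\,\tau_q^{*d}(x).
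\]
\end{lemma}

\begin{proof}
Delete each occupied bond independently with probability $1/m$. This produces percolation with parameter $q$. If $\ell(x)<2m$, a shortest path chosen before the deletion survives with probability at least $(1-1/m)^{2m}\ge1/16$. The first bound follows.

Suppose that this path survives and has at least $m$ bonds. There are at least $m^{d-1}/(d-1)!$ ways to choose vertices $y_1,\dots,y_{d-1}$ in order along it, with repetitions allowed. For each choice, the event
\[
\{0\conn y_1\}\circ\{y_1\conn y_2\}\circ\dots\circ\{y_{d-1}\conn x\}
\]
occurs after the deletion. By the BK inequality, the expected number of tuples for which it occurs is at most $\tau_q^{*d}(x)$. This gives the second bound with $C=16\,(d-1)!$.
\end{proof}

\begin{lemma}\label{lem:fourier}
For $q<p_c$ and $\eta=p_c-q$,
\[
\sum_{x\in\Gamma}\tau_q^{*(d+1)}(x)\le C\big(V^{-1}\eta^{-d-1}+r^{-2}\eta^{-d/2-2}\big).
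\]
\end{lemma}

\begin{proof}
Since $\hat\tau_q\le\chi_\sZ(q)$, the bounds \eqref{e:gamma} and \eqref{e:IR} give $0\le\hat\tau_q(k)\le C/(\eta+|k|^2)$. Hence $\hat\tau_q(k)^d\le C\prod_{i=1}^d(\eta+k_i^2)^{-1}$. Let $k$ range over $\frac{2\pi}r\Zd\cap(-\pi,\pi]^d$. By Fourier inversion on the torus, for every $y\in\Zd$,
\begin{align}
\sum_{z\in\Zd}\tau_q^{*d}(y+rz)=\frac1V\sum_k\hat\tau_q(k)^d\,e^{-ik\cdot y}
&\le\frac CV\bigg(\sum_{j\in\Z}\frac1{\eta+(2\pi j/r)^2}\bigg)^d\notag\\
&\le\frac CV\Big(\frac1\eta+\frac r{2\sqrt\eta}\Big)^d
\le C\big(V^{-1}\eta^{-d}+\eta^{-d/2}\big).\label{e:coset}
\end{align}
If $d+1$ vectors add up to a point of $\Gamma$, one of them has norm at least $\rho=r/(2d+2)$. Moreover, $\Gamma$ is covered by a bounded number of cosets of $r\Zd$, one for each neighbor of $0$. So \eqref{e:coset} gives
\begin{align*}
\sum_{x\in\Gamma}\tau_q^{*(d+1)}(x)
&\le(d+1)\sum_{|y|\ge\rho}\tau_q(y)\sum_{x\in\Gamma}\tau_q^{*d}(x-y)\\
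&\le C\big(V^{-1}\eta^{-d}+\eta^{-d/2}\big)\sum_{|y|\ge\rho}\tau_q(y).
\end{align*}
The last sum is at most $C\eta^{-1}$ by \eqref{e:gamma}, and at most $Cr^{-2}\eta^{-2}$ by \eqref{e:nu}. Use the first of these bounds with the term $V^{-1}\eta^{-d}$ and the second with the term $\eta^{-d/2}$.
\end{proof}

\begin{prop}\label{prop:chi}
There is a constant $K$ such that $\chi_\sT(p)\ge\frac12\chi_\sZ(p)$ whenever $p\le p_c-KV^{-1/3}$.
\end{prop}

\begin{proof}
Put $\eps=p_c-p$. Let $m$ run over the integers $2^j\lceil r/(4L)\rceil$ with $j\ge0$, all of which are at least $2$, and put $q_m=(1-1/m)p$.

Fix $x\in\Gamma$. The product $\tau_p(y)\tau_p(x-y)$ is the probability that $0\conn y$ in one configuration and $0\conn x-y$ in an independent one. The lengths of the two shortest paths add up to at least $\|x\|/L\ge r/(2L)$, so the larger length lies in $[m,2m)$ for one of our values of $m$. By symmetry and Lemma \ref{lem:paths},
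\begin{align*}
\tau_p^{*2}(x)&\le2\sum_m\sum_{y\in\Zd}\Prob_{\sZ,p}\big(m\le\ell(y)<2m\big)\,\Prob_{\sZ,p}\big(\ell(x-y)<2m\big)\\
&\le C\sum_m m^{1-d}\,\tau_{q_m}^{*(d+1)}(x).
\end{align*}
Sum over $x\in\Gamma$ and apply Lemma \ref{lem:fourier}, noting that $p_c-q_m\ge\max\{\eps,p_c/m\}$. We obtain
\begin{equation}\label{e:dyadic}
W_p\le\frac CV\sum_m m^{1-d}\min\{m,\eps^{-1}\}^{d+1}+\frac C{r^2}\sum_m m^{3-d/2}.
\end{equation}
In the first sum, the terms equal $m^2$ for $m\le\eps^{-1}$ and $\eps^{-2}(m\eps)^{1-d}$ for $m>\eps^{-1}$. This sum is therefore at most $C\eps^{-2}$. Since $d>6$, the second sum is a convergent geometric series, bounded by $Cr^{3-d/2}$. Thus
\[
W_p\le C\big(V^{-1}\eps^{-2}+r^{1-d/2}\big).
\]
If $\eps\ge KV^{-1/3}=Kr^{-d/3}$, then \eqref{e:gamma} gives
\begin{equation}\label{e:small}
\chi_\sZ(p)\,W_p\le C\big(K^{-3}+K^{-1}r^{1-d/6}\big)\le C\big(K^{-3}+K^{-1}\big).
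\end{equation}
This is at most $1/2$ for $K$ large, and \eqref{e:compare} completes the proof.
\end{proof}

\subsection{Proof of the main results}\label{sec:final}

We write $\E[X;E]$ for the expectation of $X$ on the event $E$, and $\Cl(x)$ for the cluster of $x$. The sum in the next lemma is the expected number of clusters of size at least $n$.

\begin{lemma}\label{lem:janson}
For bond percolation on any finite graph and any $n>0$,
\[
\Prob(|\Cmax|<n)\le\exp\Big(-\sum_x\E\big[\,|\Cl(x)|^{-1};\,|\Cl(x)|\ge n\big]\Big).
\]
\end{lemma}

\begin{proof}
Let $Z$ be the number of vertices in clusters of size at least $n$, and let $F(t)=\E e^{-tZ}$ for $t\ge0$. For a vertex set $S$, let $Z_S$ be the same count after $S$ and all bonds touching it have been removed. Then $Z_S\le Z$, so $\E e^{-tZ_S}\ge F(t)$.

The event $\{\Cl(x)=S\}$ depends only on bonds touching $S$, and is therefore independent of $Z_S$. On this event $Z=|S|+Z_S$, provided that $|S|\ge n$. Consequently,
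\begin{align*}
-F'(t)=\sum_x\E\big[e^{-tZ};\,|\Cl(x)|\ge n\big]
&=\sum_x\sum_{S\colon|S|\ge n}\Prob(\Cl(x)=S)\,e^{-t|S|}\,\E e^{-tZ_S}\\
&\ge F(t)\sum_x\E\big[e^{-t|\Cl(x)|};\,|\Cl(x)|\ge n\big].
\end{align*}
Divide by $F(t)$ and integrate over $t\in(0,\infty)$. The claim follows because $F(0)=1$ and $F(\infty)=\Prob(Z=0)=\Prob(|\Cmax|<n)$.
\end{proof}

\begin{proof}[Proof of \eqref{e:lower}]
Let $\alpha=\min\{p_c/2,\,c_\chi/(8C_\delta)\}$ and $\omega_0=(K/\alpha)^2$. Fix $\omega\ge\omega_0$ and put $n=\omega^{-1}V^{2/3}$. We may assume that $n\ge1$, as otherwise the event in \eqref{e:lower} is empty. Set
\[
p=p_c-\alpha n^{-1/2},\qquad\chi=\chi_\sZ(p),\qquad X=|\Cl_\sT|.
\]
Then $0<p\le p_c-KV^{-1/3}$, and $8C_\delta\sqrt n\le\chi\le C_\chi\sqrt n/\alpha$ by \eqref{e:gamma}.

Proposition \ref{prop:chi} gives $\E_{\sT,p}X\ge\chi/2$. The domination in Proposition \ref{prop:coupling}, with \eqref{e:tree}, \eqref{e:delta} and $p<p_c$, gives
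\[
\E_{\sT,p}X^2\le\chi^3,\qquad
\E_{\sT,p}[X;\,X<n]\le\int_0^nC_\delta\,t^{-1/2}\,dt=2C_\delta\sqrt n\le\frac\chi4.
\]
By H\"older's inequality applied to $X=(X^2)^{2/3}(X^{-1})^{1/3}$,
\[
\frac\chi4\le\E_{\sT,p}[X;\,X\ge n]\le\chi^2\,\E_{\sT,p}\big[X^{-1};\,X\ge n\big]^{1/3}.
\]
Hence $\E_{\sT,p}[X^{-1};\,X\ge n]\ge(4\chi)^{-3}\ge c_1n^{-3/2}$, where $c_1=(\alpha/(4C_\chi))^3$. Monotonicity in $p$, Lemma \ref{lem:janson} and the transitivity of the torus now yield
\[
\Prob_{\sT,p_c}(|\Cmax|<n)\le\Prob_{\sT,p}(|\Cmax|<n)\le\exp\big(-c_1Vn^{-3/2}\big)=\exp\big(-c_1\omega^{3/2}\big).
\]
This completes the proof of Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:HH}]
Choose $C\ge\omega_0$ such that $\exp(-c_1\omega^{3/2})\le b_1\omega^{-3/2}$ for all $\omega\ge C$. Apply \eqref{e:lower} with $\omega=\omega_1(\log V)^{4/3}\ge C$, for which $\omega^{3/2}=\omega_1^{3/2}(\log V)^2$. Apply \eqref{e:upper} with $\omega=\omega_2$, and take $b_2=C_1$.
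\end{proof}

\section{The role of the dimension}\label{sec:dim}

Outside Theorem \ref{thm:HS}, the assumption $d>6$ is used only in the second sum of \eqref{e:dyadic} and in \eqref{e:small}. The degree of the graph is never required to be large. Theorem \ref{thm:main} therefore holds for every $d>6$ and $L\ge1$ for which \eqref{e:gamma}--\eqref{e:delta} are valid.

For $d\ge12$, even \eqref{e:nu} can be dropped. Bounding the last sum in the proof of Lemma \ref{lem:fourier} by $C\eta^{-1}$ in both terms replaces $r^{1-d/6}$ in \eqref{e:small} by $r^{2-d/6}$, which is still at most $1$.

\end{document}
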